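# The Graham–Pollak problem for 4-graphs: Alon's lower bound is asymptotically sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_r(n)$ be the least number of complete $r$-partite $r$-graphs that partition the complete $r$-graph on $n$ vertices. We prove that $f_4(n)=(\frac13+o(1))\binom n2$. The best previous upper bound had constant $11/12$. We also determine asymptotically the least number of products of bicliques that partition $E(K_n)^k$, for every $k$. It follows that $f_{2k}(n)\le(2^{1-k}+o(1))\binom nk$, and that the standard construction is not asymptotically optimal for any odd $r\ge9$.

## 1. Introduction

Graham and Pollak [5] proved that $f_2(n)=n-1$, and Alon [1] proved that $f_3(n)=n-2$. For general $r$, order the vertices and group the $r$-sets by their 2nd, 4th, … vertices. This *standard partition* gives
$$f_r(n)\le\binom n{\lfloor r/2\rfloor}.\tag{1}$$
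Put $c_r=\limsup_{n\to\infty} f_r(n)/\binom n{\lfloor r/2\rfloor}$, so that $c_r\le1$. Alon [1] proved the lower bound
$$f_{2k}(n)\ge(1+o(1))\frac{2}{\binom{2k}k}\binom nk,\tag{2}$$
which Cioabă, Kündgen and Verstraëte [4] improved in lower-order terms.

Let $g_k(n)$ be the least number of *blocks* that partition $E(K_n)^k$, where a block is a product of the edge sets of $k$ bicliques (complete bipartite graphs).

**Previous upper bounds.**

- Leader, Milićević and Tan [7] proved $c_r\le14/15$ for even $r\ge4$. They introduced $g_2$ and asked whether $g_2(n)=(\frac45+o(1))n^2$.
- Leader and Tan [8] proved that $c_r\to0$ and that $c_r<1$ for odd $r\ge295$. Babu and Vishwanathan [3] lowered 295 to 113.
- The best bounds known to us are those of Babu [2]. He proved $c_4\le11/12$, $g_2(n)\le(\frac{11}{12}+o(1))n^2$, $c_r<1$ for odd $r\ge65$, and a bound on $c_r$ of order $r(11/12)^{r/4}$.

**New results.**

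**Theorem 1.** $f_4(n)=\left(\frac13+o(1)\right)\binom n2$.

**Theorem 2.** For every fixed $k\ge1$, $g_k(n)=(2^{1-k}+o(1))n^k$.

In particular, the question from [7] has a negative answer: the correct constant is $1/2$.

**Theorem 3.** For $k\ge2$ we have $c_{2k}\le2^{1-k}$ and $c_{2k+1}\le k\,2^{2-k}$. Also $c_9\le7/8$. Hence $c_r<1$ for every $r\ge4$, except possibly $r=5$ and $r=7$.

**Method.** We first solve versions of the problems in which negative integer coefficients are allowed (Section 2). We then turn these signed solutions into partitions of much larger vertex sets. Vertices become words, and a sign is represented by the parity of the number of coordinates in which two words differ. Contributions of opposite signs can then be covered together at negligible cost (Section 3). Graphs defined by such difference patterns, and their small biclique partitions, were used by Huang and Sudakov [6], following Razborov. Theorem 1 needs a further construction to prevent overlaps (Section 5).

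**Conventions.** A *box* $Y_1\times\dots\times Y_r$ is the edge set of the complete $r$-partite $r$-graph with disjoint parts $Y_1,\dots,Y_r$. Empty boxes are allowed and may be discarded. The *cost* of a family of $r$-sets is the least number of boxes that partition it.

We use two elementary facts. A union of boxes having $r-1$ parts in common is a box. A box minus a sub-box is a disjoint union of at most $r$ boxes, so deleting one $r$-set from a family raises its cost by less than $r$.

## 2. Two polynomial identities

For a list of variables $x$, write $e(x)=\sum_{c<c'}x_cx_{c'}$. All linear forms have integer coefficients. Linear forms are *disjoint* if no variable occurs in two of them. A *split quadratic* is a product of two disjoint linear forms. We will use the following observation.

$(*)$ If the variables $x$ are divided into $t$ groups, then $e(x)-\sum_{\text{groups}}e(\text{group})$ is a sum of fewer than $t$ split quadratics.

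To see this, multiply the sum of each group by the sum of all later groups.

**Lemma 4.** Let $k\ge1$ and $\varepsilon>0$. There are arbitrarily large $p$ with the following property. If $x^1,\dots,x^k$ are disjoint lists of $p$ variables, then $e(x^1)\cdots e(x^k)$ is a sum of at most $(2^{1-k}+\varepsilon)p^k$ terms $q_1(x^1)\cdots q_k(x^k)$, with every $q_l$ a split quadratic.

*Proof.* For disjoint lists $x,y$ of $t$ variables each,
$$e(x)-e(y)=\sum_{i=1}^t(x_i-y_i)\Big(\sum_{j>i}x_j+\sum_{j<i}y_j\Big).\tag{3}$$
This is a sum of $t$ split quadratics.

Let $G$ be an $\mathbb F_2$-vector space of size $t$, and let $p=t^2$. Divide each list $x^l$ into $t$ groups of size $t$, indexed by $G$. Let $P^l_a$ be the polynomial $e$ in the variables of group $a$.

Take $\delta\in G\setminus\{0\}$ and $a\in G^k$ with $\sum_l a_l=\delta$, and expand
$$\prod_{l=1}^k\big(P^l_{a_l}-P^l_{a_l+\delta}\big).\tag{4}$$
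We obtain the products $\prod_lP^l_{b_l}$ for $b$ in the coset $a+\{0,\delta\}^k$. The $2^{k-1}$ products with $\sum b_l=\delta$ have sign $+$. The others have $\sum b_l=0$ and sign $-$.

For each $\delta\ne0$, take one expression (4) for each such coset. There are at most $2^{1-k}t^k$ expressions in all. Their sum differs from $\prod_l\sum_aP^l_a$ by an integer combination of the $t^{k-1}$ products with $\sum b_l=0$. By (3) and $(*)$, each expression (4), and each integer multiple of a product $\prod_l P^l_{b_l}$, is a sum of at most $t^k$ terms of the required kind.

Finally, replace $\sum_aP^l_a$ by $e(x^l)$ one factor at a time. By $(*)$ this needs at most $ktp^{k-1}$ further terms. The total is at most $(2^{1-k}+(k+1)/t)p^k$. Take $t$ large. ∎

For $k=2$, the use of (4) is a form of Karatsuba's multiplication trick.

A *mixed term* is the part of bidegree $(2,2)$ in $(x,y)$ of a product
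$$\prod_{s=1}^4\big(a_s(x)+b_s(y)\big),$$
where $a_1,\dots,a_4$ are disjoint linear forms, and so are $b_1,\dots,b_4$. Zero forms are allowed. Thus a split quadratic in $x$ times a split quadratic in $y$ is a mixed term.

**Lemma 5.** Let $\varepsilon>0$. There are arbitrarily large $p$ such that, for disjoint lists $x,y$ of $p$ variables, $e(x)e(y)$ is a sum of at most $(\frac13+\varepsilon)p^2$ mixed terms.

*Proof.* We use the standard Jordan–Wigner matrices
$$\gamma_f=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(f-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(6-f)},\qquad 1\le f\le6 .$$
They are symmetric, square to the identity, anticommute pairwise, and have pairwise disjoint supports.

Define $\ell\times\ell$ zero-one matrices $P,Q$ by setting $P_{uv}=1$ exactly when $u+v=\ell+1$, and $Q_{uv}=1$ exactly when $u+v\le\ell$. They are symmetric and have disjoint supports. The entry $(PQ)_{uv}$ is $1$ if $v<u$ and $0$ otherwise.

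Let $p=64\ell^6$, and index $x$ by $[\ell]^6\times\{0,1\}^6$. Put
$$P_f=I_\ell^{\otimes(f-1)}\otimes P\otimes I_\ell^{\otimes(6-f)}\otimes\gamma_f,$$
and define $Q_f$ in the same way from $Q$. These twelve matrices are symmetric and have pairwise disjoint supports. For $f\ne f'$, each of $P_f,Q_f$ anticommutes with each of $P_{f'},Q_{f'}$.

Identify the six indices $f$ with the pairs $st$, where $1\le s<t\le4$. Set
$$T_s=\sum_{t>s}P_{st}+\sum_{t<s}Q_{ts},\qquad a_{s,i}(x)=(T_sx)_i .$$
For each of the $p$ indices $i$, the four forms $a_{s,i}$ are disjoint. A product of two anticommuting symmetric matrices is skew-symmetric, so its quadratic form vanishes. Hence, for $s<t$,
$$\sum_ia_{s,i}a_{t,i}=x^{\mathsf T}T_sT_tx=x^{\mathsf T}P_{st}Q_{st}x .$$
The right side is the sum of $e(\text{group})$ over $p/\ell$ groups, each obtained by varying only the $[\ell]$-coordinate with index $st$. By $(*)$ it equals $e(x)-E_{st}(x)$, where $E_{st}$ is a sum of at most $p/\ell$ split quadratics.

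Index $y$ by $[p]$, with $y_c=0$ for $c>p$. For $1\le j\le\lceil p/3\rceil$ let
$$(b_{1,j},b_{2,j},b_{3,j},b_{4,j})=\Big(y_{3j-2},\;y_{3j-1},\;y_{3j},\;\sum_{c>3j}y_c\Big).$$
Then $\sum_j\sum_{u<v}b_{u,j}b_{v,j}=e(y)$. Therefore the mixed terms of the products $\prod_s(a_{s,i}+b_{s,j})$, summed over all $i$ and $j$, give
$$e(x)e(y)-\sum_{s<t}E_{st}(x)\sum_jb_{u,j}b_{v,j},\qquad\text{where }\{u,v\}=[4]\setminus\{s,t\}.$$
So $e(x)e(y)$ is a sum of at most $(1+6/\ell)\,p\lceil p/3\rceil$ mixed terms. Take $\ell$ large. ∎

**Tokens.** Given one of these identities, write every linear form in every term as a sum of signed variables, repeating a variable $|w|$ times if its coefficient is $w$. Each occurrence is a *token*. A token $\rho$ belongs to one term and to one linear form in that term. It has a sign $\operatorname{sgn}\rho$ and a *label* $c(\rho)$, which names its variable. Tokens in different forms of the same term have different labels.

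## 3. A completion lemma

Let $C$ be a set of $p$ labels. Let $\Omega=A_0\times\dots\times A_d$, where $|A_h|\ge m$ for all $h$, and put $N=|\Omega|$. We work in the complete graph on $V=C\times\Omega$. Asymptotic notation refers to $m\to\infty$ with $p,d,k$ fixed.

The *pattern* of an edge $\{(c,\omega),(c',\omega')\}$ is the set of coordinates in which $\omega$ and $\omega'$ differ. For a pair $\kappa$ of distinct labels and $D\subseteq\{0,\dots,d\}$, let $\Gamma(\kappa,D)$ be the set of edges with label pair $\kappa$ and pattern $D$.

The set $\Gamma(\kappa,D)$ is a disjoint union of $N$ stars. If $h\notin D$, then
$$\Gamma(\kappa,D)\cup\Gamma(\kappa,D\cup\{h\})\ \text{ is a disjoint union of at most }N/m\text{ bicliques.}\tag{5}$$
Indeed, choose one of the two labels. Fixing all coordinates other than $h$ of the endpoint with that label gives a biclique.

A *cell* is a $k$-tuple $\boldsymbol\kappa$ of pairs of distinct labels. For a $k$-tuple $\mathbf D$ of patterns, define the *atom* and its sign by
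$$\Gamma(\boldsymbol\kappa,\mathbf D)=\prod_{l=1}^k\Gamma(\kappa_l,D_l),\qquad\operatorname{sgn}\mathbf D=(-1)^{\sum_l|D_l|}.$$

**Lemma 6.** Let $d\ge u+3$. For each cell $\boldsymbol\kappa$, let $U_{\boldsymbol\kappa}$ be a set of at most $u$ tuples of patterns. Suppose that all these patterns are subsets of $\{3,\dots,d\}$ and that
$$\sum_{\mathbf D\in U_{\boldsymbol\kappa}}\operatorname{sgn}\mathbf D=1\quad\text{for every }\boldsymbol\kappa.$$
Remove from $\binom V2^k$ all atoms $\Gamma(\boldsymbol\kappa,\mathbf D)$ with $\mathbf D\in U_{\boldsymbol\kappa}$. Then the remainder can be partitioned into at most $(kp^{k-1}+o(1))N^k$ blocks.

*Proof.* **Step 1: restricting the patterns.** Let $\mathcal Q$ be the family of all subsets of $\{1,\dots,d\}$. Let $\pi=\{0,1\}$ and $\mathcal P=\mathcal Q\cup\{\pi\}$. Call an edge *good* if its labels are distinct and its pattern is in $\mathcal P$. The other edges form three disjoint families.

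- Edges with pattern $\{0\}$, whatever their labels. They form a blow-up of a graph on $\Omega$, so they cost at most $N$.
- Edges with equal labels whose pattern meets $\{1,\dots,d\}$. They form $p$ complete multipartite graphs, each with at most $N/m$ parts, so they cost $o(N)$.
- Edges with distinct labels whose pattern contains $0$ and meets $\{2,\dots,d\}$. By (5) with $h=1$, they cost $o(N)$.

Any graph on $V$ costs at most $pN$. Classify the $k$-tuples containing a non-good edge by the position of the first such edge. This partitions them into at most $(kp^{k-1}+o(1))N^k$ blocks.

**Step 2: reduction to a matching.** Call two elements of $\mathcal P^k$ *adjacent* if they differ by a single element in a single entry. By (5), two adjacent atoms in one cell can together be partitioned into at most $N^k/m$ blocks. The number of atoms is bounded. So it suffices to find a perfect matching of $\mathcal P^k\setminus U$ for each $U=U_{\boldsymbol\kappa}$.

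Partition $\mathcal P^k$ into hypercubes $\mathcal Q_I$, where $I\subseteq[k]$ is the set of positions whose entries lie in $\mathcal Q$. With exponents denoting repetition, put
$$v_l=(\emptyset^{\,l},\pi^{k-l}),\qquad w_l=(\emptyset^{\,l-1},\{1\},\pi^{k-l}).$$
Match $v_{l-1}$ with $w_l$ for $1\le l\le k$. This covers $\mathcal Q_\emptyset=\{v_0\}$. For $1\le l<k$ it uses the two ends of the edge $v_lw_l$ in $\mathcal Q_{[l]}$, and we match the rest of that cube by parallel edges. In every other cube except $\mathcal Q_{[k]}=\mathcal Q^k$, take any perfect matching.

**Step 3: the last cube.** It remains to match $\mathcal Q^k\setminus U'$, where $U'=U\cup\{w_k\}$. The set $U'$ has $j$ elements of each sign, for some $j\le u$.

Split $\mathcal Q^k$ into a lower and an upper layer, according as the first entry omits or contains $2$. The lower layer contains $U'$. It is a hypercube of dimension $kd-1\ge j$, so it is $j$-connected. By Menger's theorem it contains $j$ vertex-disjoint paths joining the positive elements of $U'$ to the negative ones.

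Each path has an even number of vertices, and its interior avoids $U'$. Match the interior of each path along the path. Match the copy of the whole path in the upper layer along that copy. Match every remaining vertex of $\mathcal Q^k\setminus U'$ to its copy in the other layer. ∎

## 4. Proof of Theorem 2

**Lower bound.** This is the inertia argument of Graham and Pollak; for $k=2$ the bound is in [7]. Let $J$ be the $n\times n$ all-ones matrix. A partition into $R$ blocks expresses $(J-I)^{\otimes k}$ as a sum of $R$ tensor products of adjacency matrices of bicliques. Each summand has $2^{k-1}$ eigenvalues of each sign. The sum has eigenvalue $(-1)^k$ with multiplicity at least $(n-1)^k$. The number of eigenvalues of a given sign is subadditive, so $R\ge2^{1-k}(n-1)^k$.

**Upper bound.** Fix an identity from Lemma 4. Give its tokens pairwise disjoint sets $H_\rho\subseteq\{3,\dots,d\}$ of size 1 or 2, with $(-1)^{|H_\rho|}=\operatorname{sgn}\rho$. Here $d$ is a sufficiently large constant. Let $\Omega=[m]^{d+1}$. For $i\in\Omega$ put
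$$G_\rho(i)=\{(c(\rho),\omega):\ \omega\text{ differs from }i\text{ exactly on }H_\rho\}.$$

Suppose $\rho$ and $\rho'$ come from the two factors of a split quadratic. Then the bicliques $G_\rho(i)\times G_{\rho'}(i)$, for $i\in\Omega$, partition $\Gamma(\{c(\rho),c(\rho')\},H_\rho\cup H_{\rho'})$. Indeed, $i$ must agree with the second endpoint on $H_\rho$ and with the first endpoint elsewhere.

For each term $q_1\cdots q_k$ and each $(i_1,\dots,i_k)\in\Omega^k$, form one block. Its $l$-th biclique has one part for each linear factor of $q_l$, namely the union of $G_\rho(i_l)$ over the tokens of that factor.

Expand these unions. Each choice of one token from each of the $2k$ forms of a term covers one atom exactly once. The sign of this atom is the product of the signs of the chosen tokens. Different choices give different atoms, since the patterns determine the tokens. Hence the blocks are pairwise disjoint.

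In each cell, the signs of the covered atoms sum to the corresponding coefficient of $e(x^1)\cdots e(x^k)$, which is $1$. The number of covered atoms does not depend on $d$, so Lemma 6 applies when $d$ is large. It gives
$$g_k(pN)\le\big(2^{1-k}+\varepsilon+k/p+o(1)\big)(pN)^k .$$
The function $g_k$ is nondecreasing, and consecutive values of $pm^{d+1}$ have ratio tending to 1. Since $\varepsilon$ and $1/p$ can be arbitrarily small, the theorem follows. ∎

## 5. Proof of Theorem 1

The lower bound is (2) with $k=2$. For the upper bound we use Lemma 5.

A box built from a mixed term also contains 4-sets with three or four vertices on the same side. With the sets $G_\rho(i)$ of Section 4, these would be covered many times. We therefore modify the sets so that each also records part of the index used on the other side.

### 5.1 The construction

Fix $\varepsilon>0$, an identity from Lemma 5, and an integer $\nu\ge2$. Take disjoint label sets $C_1,\dots,C_\nu$ of size $p$. For each $\alpha<\beta$ take a separate copy of the identity, with $x$ indexed by $C_\alpha$ and $y$ by $C_\beta$. From now on, terms and tokens range over all these copies.

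Each token is an *$x$-token* or a *$y$-token*. Its *slot* is the index $s\in[4]$ of the form $a_s$ or $b_s$ containing it. A *quadruple* $(\rho_1,\dots,\rho_4)$ consists of tokens from one term, with $\rho_s$ in slot $s$.

Give the tokens pairwise disjoint sets $H_\rho\subseteq\{3,\dots,d-1\}$ of size 3 or 4, with $(-1)^{|H_\rho|}=\operatorname{sgn}\rho$. Choose an element $h_\rho\in H_\rho$. We take the constant $d\ge5$ large enough for this, and large enough for Lemma 6 with $u$ equal to 127 times the number of quadruples.

Let $m$ be a prime, $F=\mathbb F_m$ and $K=\mathbb F_{m^3}$. Only $m$ will tend to infinity. For each $s\in[4]$, fix an $F$-basis $(\theta_{st})_{t\in[4]\setminus\{s\}}$ of $K$. Write $\zeta=\sum_{t\ne s}\zeta^{st}\theta_{st}$ for $\zeta\in K$, with $\zeta^{st}\in F$.

**The space $S$.** Let $S=K^{\{0,\dots,d-1\}}$. We decompose it over $F$ as $S_1\oplus S_2\oplus S_3\oplus S_4$. If $h\in H_\rho$ and $\rho$ has slot $s$, assign the line $F\theta_{st}$ in coordinate $h$ to $S_t$, for each $t\ne s$. Assign the unused coordinates arbitrarily. Then
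$$\text{if }\rho\text{ has slot }s,\text{ every vector supported in }H_\rho\text{ has zero }S_s\text{-component.}\tag{6}$$

**The space $M$.** For each ordered pair $s\ne t$, let $M_{st}$ be a copy of the $K$-vector space $S$. Write $[\sigma]_{st}$ for the copy of $\sigma\in S$ in $M_{st}$. Put
$$M_s=\bigoplus_{t\ne s}M_{st},\qquad M=\bigoplus_{s}M_s,\qquad\Omega=S\oplus M,\qquad\Omega_s=S_s\oplus M_s .$$
Thus $N=|\Omega|=|S|^{13}$. For $\omega=(\sigma,\mu)\in\Omega$, write $\omega_s=(\sigma_s,\mu_s)$ for its component in $\Omega_s$.

For the purposes of Section 3, the coordinates $0,\dots,d-1$ of $\Omega$ are those of $S$, and the whole of $M$ is the single coordinate $d$. Our vertex set is the union of the *classes* $V_\alpha=C_\alpha\times\Omega$.

**The maps $\lambda_s$.** For $\zeta\in K$ and $\omega=(\sigma,\mu)\in\Omega$ define
$$\lambda_s(\zeta,\omega)=\zeta\mu_s+\sum_{t\ne s}\zeta^{st}[\sigma_s]_{ts}\ \in M .$$
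The first summand lies in $M_s$, and the summand indexed by $t$ lies in $M_t$. This gives the following properties.

- **(L1)** The value $\lambda_s(\zeta,\omega)$ is $F$-linear in $\zeta$ and depends on $\omega$ only through $\omega_s$. For any given $\zeta\ne0$, it determines $\omega_s$.
- **(L2)** Its $M_{tt'}$-component is zero unless $s\in\{t,t'\}$.
- **(L3)** If $\zeta\in F\theta_{st}$, then it lies in $M_s\oplus M_t$.

**The main boxes.** Let $i,j\in\Omega$. For an $x$-token $\rho$ in slot $s$ and a set $H\subseteq H_\rho$, put
$$G^H_\rho(i,j)=\{c(\rho)\}\times\big\{\,i+z+\lambda_s(z(h_\rho),j)\ :\ z\in S,\ \operatorname{supp}z=H\,\big\}.$$
For a $y$-token, exchange $i$ and $j$ on the right side. Write $G_\rho=G_\rho^{H_\rho}$.

For each term and each $(i,j)\in\Omega^2$, take the *main box* whose $s$-th part is the union of $G_\rho(i,j)$ over the tokens of that term in slot $s$. Different parts use different labels, so this is a box. Within a part the sets $G_\rho(i,j)$ are disjoint, because their labels or their supports $H_\rho$ differ. So the main box is the disjoint union of the *pieces*
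$$G_{\rho_1}(i,j)\times\dots\times G_{\rho_4}(i,j),$$
one for each quadruple of the term.

There are at most $\binom\nu2(\frac13+\varepsilon)p^2N^2$ main boxes. We now show that all pieces are pairwise disjoint, and we bound the cost of the uncovered 4-sets. We treat 4-sets according to their *type*, the list of their nonzero intersection sizes with the classes.

Types $(2,1,1)$ and $(1,1,1,1)$ meet no main box. By (1) they cost $O(N)$ in total.

### 5.2 Type (2,2)

Fix a quadruple with two $x$-tokens and two $y$-tokens. By symmetry among the slots, assume that $\rho_1,\rho_2$ are the $x$-tokens. Write $H_s=H_{\rho_s}$.

Call a family of boxes $Y_1(i,j)\times\dots\times Y_4(i,j)$, indexed by $\Omega^2$, *local* if $Y_s$ depends only on $(i,j_s)$ for $s=1,2$, and only on $(j,i_s)$ for $s=3,4$. By (L1), the sets $G^H_{\rho_s}(i,j)$ have this dependence.

Call $Y_s$ *full* if $Y_s(i,j)=\bigcup_{H\in\mathcal H}G^H_{\rho_s}(i,j)$, where $\mathcal H$ is a fixed family that is closed under adding and deleting some fixed element $h\in H_s$.

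**Lemma 7.** If a local family of pairwise disjoint boxes has a full part, then its union costs at most $N^2/m$.

*Proof.* By symmetry, suppose $Y_1$ is full with respect to $h$. Fix $j$. Let $z\in S$ range over the vectors that vanish outside coordinate $h$ and have $z(h)\in F\theta_{12}$. The vectors
$$\delta=z+\lambda_1(z(h_{\rho_1}),j)$$
form a subgroup of order $m$. By (L3) and the definition of $S_2$, this subgroup lies in $\Omega_1\oplus\Omega_2$.

Replacing $i$ by $i+\delta$ leaves $Y_1$ unchanged, by fullness and the linearity in (L1). It leaves $i_3$ and $i_4$ unchanged, and hence also $Y_3$ and $Y_4$. So the $m$ boxes in each coset share three parts, and their union is one box. ∎

Choose $h'\in H_1\setminus\{h_{\rho_1}\}$, and let $E=\{h_{\rho_1},h_{\rho_2},h_{\rho_3},h_{\rho_4},h'\}$. Consider the cell given by the labels of the quadruple. Let $Z$ be the union of the $2^7$ atoms in this cell whose patterns $(D,D')$ satisfy
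$$(H_1\cup H_2)\setminus E\subseteq D\subseteq H_1\cup H_2\cup\{d\},$$
$$(H_3\cup H_4)\setminus E\subseteq D'\subseteq H_3\cup H_4\cup\{d\}.$$
Let $Z_0$ be the atom in which both patterns are minimal.

**Lemma 8.** The $N^2$ pieces of this quadruple are pairwise disjoint subsets of $Z\setminus Z_0$. The rest of $Z\setminus Z_0$ costs at most $17N^2/m$.

*Proof.* Write $i=(\sigma,\mu)$ and $j=(\sigma',\mu')$. Put
$$B_s=\{z\in S:\ H_s\setminus E\subseteq\operatorname{supp}z\subseteq H_s\},\qquad R_s(i,j)=\bigcup_{H_s\setminus E\subseteq H\subseteq H_s}G^H_{\rho_s}(i,j).$$
For $s=1,2$ let $W_s(i,j)=\{c(\rho_s)\}\times(\sigma+B_s)\times M$. For $s=3,4$ define $W_s$ in the same way with $\sigma'$. Then $R_s\subseteq W_s$, and each $R_s$ is full. We claim that
$$Z=\bigsqcup_{i,j}R_1\times W_2\times R_3\times W_4 .\tag{7}$$

As in Section 4, disjointness of the sets $H_s$ shows that $Z$ is the disjoint union, over $(\sigma,\sigma')$, of the boxes $W_1\times W_2\times W_3\times W_4$. So an element of $Z$ determines $\sigma$, $\sigma'$, and the displacement $z^s\in B_s$ of its $s$-th vertex. Let $\zeta_s=z^s(h_{\rho_s})$.

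The conditions that the first vertex lies in $R_1(i,j)$ and the third in $R_3(i,j)$ now read
$$\mu+\zeta_1\mu'_1=\eta,\qquad\mu'+\zeta_3\mu_3=\eta'.$$
Here $\eta$ and $\eta'$ are known: they are the $M$-components of these two vertices, minus the summands of $\lambda_1$ and $\lambda_3$ involving $\sigma'$ and $\sigma$. The equations force $\mu_3=\eta_3$ and $\mu'_1=\eta'_1$. So they have exactly one solution,
$$\mu=\eta-\zeta_1\eta'_1,\qquad\mu'=\eta'-\zeta_3\eta_3 .$$
This proves (7).

Let $R=\bigsqcup_{i,j}R_1\times R_2\times R_3\times R_4$. By (7), $Z\setminus R$ is the disjoint union of
$$\bigsqcup_{i,j}R_1\times(W_2\setminus R_2)\times R_3\times W_4\qquad\text{and}\qquad\bigsqcup_{i,j}R_1\times R_2\times R_3\times(W_4\setminus R_4).$$
Both families are local and have a full part. By Lemma 7, $Z\setminus R$ costs at most $2N^2/m$.

Next, $R$ is the disjoint union of the 32 sets
$$T(E')=\bigsqcup_{i,j}\ \prod_{s=1}^4G_{\rho_s}^{H_s\setminus E'}(i,j),\qquad E'\subseteq E .$$
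The set $T(\emptyset)$ is the union of the pieces, which are therefore disjoint. In $T(E)$ every $\lambda_s$ is evaluated at $\zeta=0$ and vanishes, so $T(E)=Z_0$.

Since $|E|=5$, the vertices $\emptyset$ and $E$ of the cube of subsets of $E$ have opposite parity. Deleting them from a Hamilton cycle of that cube leaves paths with even numbers of vertices. Hence the other 30 subsets split into 15 pairs $\{E',E'\cup\{h\}\}$. For each pair, $T(E')\cup T(E'\cup\{h\})$ is the union of a local family of disjoint boxes with a full part. It costs at most $N^2/m$ by Lemma 7. ∎

Now let the quadruple vary. Every set $H_s\setminus E$ is nonempty, so the patterns of any atom in $Z$ determine the quadruple. Thus the sets $Z$ of different quadruples are disjoint, and all pieces of type $(2,2)$ are disjoint.

The signs of the 128 atoms of $Z$ sum to zero. The sign of $Z_0$ is
$$(-1)^{\sum_s|H_s|-5}=-\prod_s\operatorname{sgn}\rho_s.$$
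So the signs of the 127 atoms of $Z\setminus Z_0$ sum to $\prod_s\operatorname{sgn}\rho_s$. Summing over all quadruples in a given cell gives the corresponding coefficient of $e(x)e(y)$, which is $1$.

For each pair of classes we can therefore apply Lemma 6 with $k=2$, removing the atoms of all the sets $Z\setminus Z_0$. Together with Lemma 8, this shows that the uncovered 4-sets of type $(2,2)$ cost at most
$$\Big(2p\binom\nu2+o(1)\Big)N^2.\tag{8}$$

### 5.3 Type (3,1)

**Lemma 9.** Take three tokens of one term, all on the same side and in distinct slots. Take one vertex from each of their sets $G_\rho(i,j)$. The resulting unordered triple determines the tokens. For $x$-tokens it also determines $i$, and $j_s$ for each of the three slots $s$. For $y$-tokens the same holds with $i$ and $j$ exchanged.

*Proof.* The coordinates of $S$ on which the three vertices do not all agree are exactly those in the three sets $H_\rho$. This identifies the tokens. Their labels are distinct, so we know which vertex belongs to which token. Suppose they are $x$-tokens.

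In each coordinate of $S$, at least two of the vertices agree with $i$. For each $t\ne t'$, one of the three slots lies outside $\{t,t'\}$. By (L2), the vertex in that slot agrees with $i$ in $M_{tt'}$. So $i$ is determined.

Subtracting $i$ from the vertex in slot $s$ gives $z$ and $\lambda_s(z(h_\rho),j)$. Since $z(h_\rho)\ne0$, property (L1) determines $j_s$. ∎

Consider a 4-set in a piece of type $(3,1)$. By symmetry, suppose that $\rho_1,\rho_2,\rho_3$ are $x$-tokens and $\rho_4$ is a $y$-token. By Lemma 9, the 4-set determines $\rho_1,\rho_2,\rho_3$ and $i,j_1,j_2,j_3$.

The $\Omega$-component of the fourth vertex is $j+z+\lambda_4(z(h_{\rho_4}),i)$, where $\operatorname{supp}z=H_{\rho_4}$. By (6), $z\in S_1\oplus S_2\oplus S_3$. Since $j_1,j_2,j_3$ are known, $z$ is determined. Its support determines $\rho_4$, and subtraction then gives $j$. Hence all pieces of type $(3,1)$ are disjoint.

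Call the triples arising in Lemma 9 *special*. For three given tokens with missing slot $s$, the number of special triples is at most
$$N\cdot\frac N{|\Omega_s|}\cdot|K|^{12}=o(N^2),$$
because $|\Omega_s|\ge|K|^{3d}$ and $d\ge5$.

The family of all triples in $V_\alpha$ costs $O(N)$ by (1). Deleting the special triples one at a time shows that the non-special triples cost $o(N^2)$. Add to each of these boxes a fourth part consisting of all vertices outside $V_\alpha$. For each special triple, its uncovered extensions by a vertex outside $V_\alpha$ form one further box. So the uncovered 4-sets of type $(3,1)$ cost $o(N^2)$.

### 5.4 Type (4)

By Lemma 9, a 4-set in a piece of type $(4)$ determines the quadruple, $i$ and $j$. So these pieces are disjoint too. The four vertices of such a set have pairwise distinct $S$-components.

Fix a class $V_\alpha$. Divide it by $S$-component into $|S|$ fibres, each of size $w=pN/|S|$.

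**Sets with two vertices in one fibre.** None of these is covered. By (1), those meeting the fibres in sizes $(4)$, $(3,1)$ or $(2,1,1)$ cost at most
$$|S|w^2+|S|^2w+|S|^3w=o(N^2).$$
Those meeting the fibres in sizes $(2,2)$ cost at most $\binom{|S|}2w^2\le p^2N^2/2$.

**Sets meeting four fibres.** Partition these into $O(|S|^4)$ boxes by fixing the label and the $S$-component of each vertex. Suppose one of these boxes contains a covered 4-set. As in Lemma 9, the fixed data determine the quadruple, which we may suppose consists of $x$-tokens. They also determine the slot of each vertex and the $S$-component of $i$.

For each $t\ne t'$ choose a slot outside $\{t,t'\}$, and subdivide the box according to the $M_{tt'}$-component of the vertex in that slot. This gives $|M|$ smaller boxes. By (L2), all covered 4-sets in one smaller box have the same $i$.

The set $G_{\rho_s}(i,j)$ depends on $j$ only through $j_s$. So the 4-sets covered by this quadruple with this $i$ form a single box:
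$$\bigcup_j\prod_{s=1}^4G_{\rho_s}(i,j)=\prod_{s=1}^4\bigcup_jG_{\rho_s}(i,j).$$
The uncovered part of each smaller box therefore costs at most 4. The total cost is $O(|S|^4|M|)=O(|S|^{16})=o(N^2)$.

Summing over the classes, the uncovered 4-sets of type $(4)$ cost at most
$$\big(\nu p^2/2+o(1)\big)N^2.\tag{9}$$

### 5.5 The count

We have shown that the main boxes are pairwise disjoint. Put $n=\nu pN$. Adding the number of main boxes, the costs (8) and (9), and the remaining $o(N^2)$ costs gives
$$f_4(n)\le\left[\binom\nu2\Big(\big(\tfrac13+\varepsilon\big)p^2+2p\Big)+\frac{\nu p^2}2+o(1)\right]N^2\le\Big(\frac16+\frac\varepsilon2+\frac1p+\frac1{2\nu}+o(1)\Big)n^2 .$$

This holds for $n=\nu p\,m^{39d}$ with $m$ prime. The ratio of consecutive primes tends to 1 and $f_4$ is nondecreasing, so the final bound holds for all $n\to\infty$. Since $\varepsilon$, $1/p$ and $1/\nu$ can be arbitrarily small, $f_4(n)\le(\frac16+o(1))n^2$. ∎

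## 6. Proof of Theorem 3

We use the classification by intersection sizes from Leader and Tan [8]. Let $r\in\{2k,2k+1\}$. Divide the vertices into $\nu$ classes of size $w$. We let $w\to\infty$ first and then $\nu\to\infty$.

By (1), the $r$-sets with intersection sizes $(r_1,\dots,r_\nu)$ cost at most $w^{\sum\lfloor r_\alpha/2\rfloor}$. So those with $\sum\lfloor r_\alpha/2\rfloor<k$ cost $O_{\nu,k}(w^{k-1})$ in total.

Group the other $r$-sets by the vector $(\lfloor r_\alpha/2\rfloor)_\alpha$, which has sum $k$. If $r$ is even, each group costs at most $w^k$. If $r$ is odd, the extra vertex lies in one of the at most $k$ classes supporting the vector, or in the union of the other classes. That union can serve as a single part, so each group costs at most $(k+1)w^k$. Only $O_k(\nu^{k-1})$ vectors have an entry greater than 1. Their groups cost $O_k(1/\nu)\cdot(\nu w)^k$ in total.

There remain $\binom\nu k$ zero-one vectors.

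**Even $r$.** Each remaining group costs at most $g_k(w)$. Theorem 2 gives $c_{2k}\le2^{1-k}$.

**Odd $r$.** Split each remaining group into $k$ families, according to which supporting class contains three vertices. Assign the sets whose extra vertex lies outside the supporting classes to the first family.

Each family is a product of $k-1$ copies of $E(K_w)$ with a family of triples. Order the vertices with the outside vertices last. Grouping the triples by their middle vertex then partitions them into at most $w$ boxes. So the group costs at most $kw\,g_{k-1}(w)$, and Theorem 2 gives $c_{2k+1}\le k\,2^{2-k}$. This is less than 1 for all $k\ge5$.

**The case $r=9$.** Take the standard partition on $2w$ vertices, and let $A$ be the set of the first $w$ vertices. The boxes with exactly two of their four fixed vertices in $A$ cover precisely the 9-sets with four or five vertices in $A$. These 9-sets can instead be partitioned into $2f_4(w)f_5(w)$ boxes. By Theorem 1 and (1), this number is at most $(\frac23+o(1))\binom w2^2$. Hence
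$$f_9(2w)\le\binom{2w}4-\Big(\frac13-o(1)\Big)\binom w2^2=\Big(\frac78+o(1)\Big)\binom{2w}4 .$$
By monotonicity, $c_9\le7/8$. ∎

We do not determine whether $c_5<1$ or $c_7<1$, nor whether (2) is asymptotically sharp for $k\ge3$.
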